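\documentclass[12pt,a4paper,oneside,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dtr}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cl}{cl}
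\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Indecomposable classes in the motivic cohomology of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $0$ and Kronecker dimension $\delta(K)$. D\'eglise proved that the motivic cohomology group $H^{n,i}(K)$ has rank $\card(K)$ for $2\leq n\leq\delta(K)$ and $i\geq n$. His classes are norms of products of $n$ classes of degree one. We filter $H^{n,i}(K)$ by the length of products and prove, for the same fields and the same bidegrees, that the graded piece of each length from $2$ to $n$ has rank $\card(K)$. If $K$ is large, for instance $\CC$, $\RR$ or $\QQ_\ell$, the same holds for the indecomposable piece. In particular $K_q(\CC)$ modulo products has the rank of the continuum for every $q\geq4$. For a finitely generated field, the motivic cohomology ring needs infinitely many generators in each of these bidegrees with $i>n$. The proofs attach differential forms to motivic classes through Beilinson's regulator, and use Deninger's classes on abelian varieties with complex multiplication.
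\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Historical perspective}

\subsubsection*{The size of motivic cohomology}
Write $H^{n,i}(K)$ for the rational motivic cohomology of a field $K$ of characteristic $0$, in degree $n$ and weight $i$, and put $\delta(K)=1+\dtr(K/\QQ)$. For number fields these groups are known from the work of Borel \cite{Bor} and Beilinson \cite{Bei}: in positive weight, only the degree $n=1$ occurs. For transcendental fields, a theorem of Springer \cite[5.10]{BT} gives the rank of the diagonal groups $H^{n,n}(K)=K_n^M(K)_\QQ$ for $n\leq\delta(K)$. D\'eglise extended it to all weights by means of generic motives \cite[Theorem 2]{Deg}. He showed that $H^{n,i}(K)$ has dimension $\card(K)$ in the range
\begin{equation}\label{eq:range}
2\leq n\leq\delta(K),\qquad i\geq n,
\end{equation}
and conjectured that in positive weight it vanishes unless $1\leq n\leq\delta(K)$.

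The classes used in his proof are obtained by multiplying a degree one class of a number field by $n-1$ elements of a function field, and then taking a norm. His theorem therefore leaves open whether motivic cohomology contains anything besides such products. Recent work gives symbolic presentations of some of these groups, such as $H^{2,3}(K)$ \cite{KRS}, and studies their divisibility with integral coefficients \cite{CTS}. Our subject is the size of the part that products do not account for.

\subsubsection*{Regulators and indecomposable cycles}
Bloch detected elements of $K_2$ of a curve by pairing their regulator with a holomorphic form \cite{Blo}. The same pairing is used by de Jeu for the higher $K$-groups of function fields of curves \cite{dJ}, and by Lewis for Milnor $K$-theory in higher dimension \cite{Lew}. It is a familiar principle for higher Chow groups that the transcendental part of the regulator vanishes on decomposable classes; see for instance \cite{MS}. So is the method of spreading out a class over a model of its field of definition; see \cite{Ker}. We use both ideas. The arithmetic input is Deninger's theorem on Hecke characters of imaginary quadratic fields \cite{Den}.

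\subsection{Content of the paper}

\subsubsection*{The product filtration}
Let $\fm_K\subset H^{*,*}(K)$ be the ideal of classes of positive weight. Let $J(K)\subset\fm_K$ be the ideal with components
$$
J^{n,i}(K)=H^{n,i}(K)\quad(i\neq n),\qquad
J^{n,n}(K)=\ker\big(\dlog:K_n^M(K)_\QQ\to\Omega^n_{K/\QQ}\big).
$$
For $r\geq0$ we put
$$
D^rH^{*,*}(K)=\sum_{L/K\text{ finite}}N_{L/K}\big(\fm_L^r\cdot J(L)\big).
$$
If $i>n$, then $D^0$ is the whole group $H^{n,i}(K)$, and $D^r$ is spanned by the norms of products of $r+1$ classes of positive weight. The ideal $J$ is introduced only in order to treat the diagonal at the same time. D\'eglise's classes lie in $D^{n-1}$, which is conjecturally the last non-zero step. Our main result is that the earlier steps are just as big.

\begin{thmi}\label{thm:main}
Let $K$ be a field of characteristic $0$, and let $(n,i)$ satisfy \eqref{eq:range}.
\begin{enumerate}
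\item For every $r$ with $1\leq r\leq n-1$,
$$
\dim_\QQ\ D^rH^{n,i}(K)/D^{r+1}H^{n,i}(K)=\card(K).
$$
\item If $K$ is large, the same equality holds for $r=0$.
\end{enumerate}
\end{thmi}

Following Pop \cite{Pop}, a field $K$ is \emph{large} if every smooth curve over $K$ with a rational point has infinitely many. Algebraically closed fields, real closed fields and fields with a non-trivial henselian valuation are large.

The case $r=n-1$ is essentially D\'eglise's theorem. For $n=2$ and $K=\CC$, the mere non-vanishing of $D^0/D^1$ is implicit in the regulator computations for curves cited above. To our knowledge the remaining assertions are new.

\subsubsection*{Generators of the motivic cohomology ring}
One can also divide by products alone, without norms. Put
$$
Q^{n,i}(K)=\big(J(K)/\fm_KJ(K)\big)^{n,i}.
$$
For $i>n$ this is $(\fm_K/\fm_K^2)^{n,i}$, whose dimension is the minimal number of generators of the algebra $H^{*,*}(K)$ in bidegree $(n,i)$.

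\begin{thmi}\label{thm:gen}
Let $K$ be a field of characteristic $0$, and let $(n,i)$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item If $K$ is finitely generated or large, then $Q^{n,i}(K)$ has dimension $\card(K)$.
\item If $n\geq3$ and $K$ is arbitrary, then at least one of $Q^{n,i}(K)$ and $Q^{n-1,i-1}(K)$ has dimension $\card(K)$.
\end{enumerate}
\end{thmi}

This gives an indecomposable form of \cite[Corollary 3]{Deg}.

\begin{cori}\label{cor:main}
Let $K$ be $\CC$, $\RR$ or $\QQ_\ell$. The following abelian groups have rank $2^{\aleph_0}$.
\begin{enumerate}
\item The quotient of $K_q(K)$ by the products $K_a(K)\cdot K_{q-a}(K)$ with $0<a<q$, for every $q\geq4$.
\item The quotient of $\CH^p(X,q)$ by the products of classes in $\CH^*(X,a)$ and $\CH^*(X,q-a)$ with $0<a<q$, for every smooth $K$-variety $X$ with a rational point and $p<q\leq2p-2$.
\item The quotient $\CH^p(X,q)/K^\times\cdot\CH^{p-1}(X,q-1)$, for every smooth projective $K$-variety $X$ of dimension $d$, every $q\geq4$ and $q/2+1\leq p<q+d$.
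\end{enumerate}
\end{cori}

The group $K_2(\CC)$ is generated by products, and the rigidity conjecture predicts that $K_3(\CC)$ is countable modulo products. By the first assertion, no statement of this kind holds in any higher degree.

\subsubsection*{Optimality}
Some hypothesis on $K$ is needed in Theorem \ref{thm:main}(2) and in Theorem \ref{thm:gen}(1). The former fails for $\QQ(t_1,\dots,t_d)$, and the latter for $\overline\QQ(t)$ (Proposition \ref{prop:rational}). A non-zero graded piece with $r\geq n$, or in a degree $n>\delta(K)$, would contradict D\'eglise's conjecture. Thus, for a large field and $n\geq2$, every graded piece allowed by that conjecture occurs, with the largest possible dimension. We do not prove the conjecture itself. Already the vanishing of $D^n$ over $\CC$ is equivalent to the Beilinson--Soul\'e conjecture in characteristic $0$ (Proposition \ref{prop:BS}).

\subsection{Guide for reading}

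Section \ref{sec:reg} constructs maps $\omega_r$ from $D^r/D^{r+1}$ to differential forms of degree $n-1$. They play the role that $\dlog$ plays for Milnor $K$-theory. Section \ref{sec:CM} shows that $\omega_0$ has a big image over large fields. Section \ref{sec:fields} deduces the results for arbitrary fields by multiplying by symbols and taking norms, and ends with the discussion of optimality.

\subsection{Conventions}

All fields have characteristic $0$. Motivic cohomology has rational coefficients. Unmarked tensor products and dimensions are over $\QQ$.

We write $\Omega^m_K=\Omega^m_{K/\QQ}$. A transcendence basis of $K$ gives a $K$-basis of $\Omega^1_K$, so $\Omega^m_K\to\Omega^m_L$ is injective for every extension $L/K$. We treat this map as an inclusion.

A \emph{model in $K$} is a scheme $U=\Spec R$, where $R\subset K$ is a smooth $\QQ$-subalgebra of finite type. The field $K$ is the filtered union of these subalgebras. For a smooth $\QQ$-scheme $U$, we denote by $H^*(U,\Lambda)$ the singular cohomology of the possibly disconnected manifold $U(\CC)$.

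\section{Review and complement on regulators}\label{sec:reg}

\subsection{Motivic cohomology of fields}

\begin{num}\label{num:basic}
We use the following standard facts; see \cite[\S2.2, \S3.3]{Deg}. The group $H^{n,i}(K)$ is the colimit of the groups $H^{n,i}(U)$ over the models in $K$. It vanishes if $i<0$ or $n>i$. In weight $0$ there is only $H^{0,0}(K)=\QQ$, and the diagonal subring is rational Milnor $K$-theory. Being a higher Chow group, $H^{n,i}(K)$ is a subquotient of a group of cycles on an affine space over $K$. Hence
\begin{equation}\label{eq:upper}
\dim H^{n,i}(K)\leq\card(K),
\end{equation}
and only the lower bounds in our theorems need proof.

Norms commute with base change. In particular, for $L/K$ finite and $\beta\in H^{n,i}(L)$,
\begin{equation}\label{eq:norm}
(N_{L/K}\beta)_{\overline K}=\sum_\sigma\sigma_*\beta,
\end{equation}
where $\sigma$ runs over the $K$-embeddings $L\to\overline K$.
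\end{num}

\begin{num}
Extend $\dlog$ by zero off the diagonal. Since $H^{n,i}(K)=0$ for $n>i$, this is a ring homomorphism $H^{*,*}(K)\to\Omega^*_K$, and $J(K)$ is its kernel. By \eqref{eq:norm}, norms preserve $J$. So $D^0=J$, and $(D^r)$ is a decreasing filtration. It is preserved by field extensions, again because norms commute with base change.

A homogeneous class of positive weight either lies off the diagonal, hence in $J$, or is a linear combination of symbols. Therefore $\fm_K^rJ(K)$ is contained in the sum of $J(K)^2$ and of the span of the classes
\begin{equation}\label{eq:products}
\{f_1,\dots,f_r\}\cdot\beta,\qquad f_1,\dots,f_r\in K^\times,\quad\beta\in J(K).
\end{equation}
\end{num}

\subsection{Beilinson's regulator and Deligne's splitting}

\begin{num}\textit{The regulator}. (\cite[\S1, \S2]{Bei}, \cite[\S2, \S3]{EV})\label{num:reg}
For a smooth $\QQ$-scheme $U$ there is a natural multiplicative map
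$$
\reg:H^{n,i}(U)\to H^n_{\mathcal D}(U_\CC,\RR(i))
$$
to Deligne--Beilinson cohomology. The target sits in an exact sequence
$$
0\to\frac{H^{n-1}(U,\CC)}{H^{n-1}(U,\RR(i))+F^i}\xrightarrow{\ \iota\ }H^n_{\mathcal D}(U_\CC,\RR(i))\xrightarrow{\ \cl\ }H^n(U,\RR(i))\cap F^i\to0.
$$
The map $\cl$ is multiplicative, and $\cl\reg\{f\}=[\dlog f]$ for a unit $f$. The definition of the product gives
\begin{equation}\label{eq:cup}
x\cup\iota(y)=\pm\,\iota\big(\cl(x)\cup y\big),
\end{equation}
with a sign depending only on the degrees.

Suppose that $i\geq n$. Then $F^iH^{n-1}(U,\CC)=0$, and the decomposition $\CC=\RR(i)\oplus\RR(i-1)$ identifies the source of $\iota$ with $H^{n-1}(U,\RR(i-1))$. So for $\alpha\in H^{n,i}(U)$ with $\cl\reg\alpha=0$, there is a unique class
$$
\rho(\alpha)\in H^{n-1}(U,\RR(i-1))\quad\text{such that}\quad\reg\alpha=\iota\rho(\alpha).
$$
The condition $\cl\reg\alpha=0$ is automatic if $i>n$. It is also automatic if $U$ is projective and $i\geq n\geq1$, since then $F^i\cap\overline{F^i}=0$ in $H^n(U,\CC)$.
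\end{num}

\begin{num}\textit{The splitting}. (\cite[1.2.11, \S3.2]{Del}, \cite[\S3.1]{PS})\label{num:split}
The mixed Hodge structure on $H^m(U,\QQ)$ has a canonical bigrading
$$
H^m(U,\CC)=\bigoplus_{0\leq p,q\leq m}I^{p,q},\qquad F^a=\bigoplus_{p\geq a}I^{p,q},\qquad W_a=\bigoplus_{p+q\leq a}I^{p,q}.
$$
It is compatible with pullbacks and cup products. The class $[\dlog f]$ of a unit is pulled back from $\mathbb G_m$, so it lies in $I^{1,1}$.

Let $X$ be a smooth projective compactification of $U$ with normal crossing boundary $Z$. Logarithmic forms are closed and inject into cohomology, and
$$
F^mH^m(U,\CC)=H^0(X,\Omega^m_X(\log Z))\otimes\CC.
$$
Since $W_mH^m(U)$ is the image of $H^m(X)$, this identifies $I^{m,0}$ with $H^0(X,\Omega^m_X)\otimes\CC$. If $U$ is a model in $K$, we thus view $F^mH^m(U,\CC)$ as a subspace of $\Omega^m_K\otimes\CC$, compatibly with changes of model.
\end{num}

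\subsection{Differential forms attached to motivic classes}

\begin{num}
Let $\alpha\in J^{n,i}(K)$ with $i\geq n$. It lifts to a class $\alpha_U$ on some model $U$ in $K$, and we can arrange that $\cl\reg\alpha_U=0$. Indeed, if $i=n$ we take for $\alpha_U$ a combination of symbols of units, and then $\cl\reg\alpha_U$ is the class of the form $\dlog\alpha=0$.
\end{num}

\begin{df}
For $r\in\ZZ$, we let $\omega_r(\alpha)$ be the component of $\rho(\alpha_U)$ in $I^{n-1,r}\subset F^{n-1}H^{n-1}(U,\CC)$. This defines a $\QQ$-linear map
$$
\omega_r:J^{n,i}(K)\to\Omega^{n-1}_K\otimes\CC,
$$
which is zero unless $0\leq r\leq n-1$.
\end{df}

Two lifts of $\alpha$ agree over a bigger subalgebra of $K$, so $\omega_r(\alpha)$ does not depend on the choices. For the same reason $\omega_r$ commutes with embeddings of fields.

\begin{prop}\label{prop:omega}
The maps $\omega_r$ have the following properties.
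\begin{enumerate}
\item For $f\in K^\times$ and homogeneous $\alpha\in J(K)$, one has
$$\omega_r(\{f\}\cdot\alpha)=\pm\dlog f\wedge\omega_{r-1}(\alpha).$$
\item The map $\omega_r$ vanishes on $J(K)^2$.
\item For $L/K$ finite and $\beta\in J(L)$, one has $\omega_r(N_{L/K}\beta)=\sum_\sigma\sigma\omega_r(\beta)$, the sum being over the $K$-embeddings $L\to\overline K$.
\item The map $\omega_r$ vanishes on $D^{r+1}H^{*,*}(K)$.
\item Let $X$ be smooth and projective over $\QQ$, let $\zeta\in H^{n,i}(X)$ with $i\geq n\geq1$, and let $\eta\in H^0(X,\Omega_X^{n-1})\otimes\CC$ be the $(n-1,0)$-component of $\rho(\zeta)$. For every $P\in X(K)$, one has $P^*\zeta\in J(K)$ and $\omega_0(P^*\zeta)=P^*\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Work on a model over which all the data are defined. The class $[\dlog f]$ has coefficients in $\RR(1)$, so \eqref{eq:cup} gives $\rho(\{f\}\cdot\alpha)=\pm[\dlog f]\cup\rho(\alpha)$. Since $[\dlog f]\in I^{1,1}$, we get (1). Formula \eqref{eq:cup} also shows that the image of $\iota$ has square zero, which gives (2). Point (3) follows from \eqref{eq:norm}.

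For (4), points (2) and (3) reduce us to a class $\{f_1,\dots,f_{r+1}\}\cdot\beta$ as in \eqref{eq:products}. Applying (1) repeatedly, we find a multiple of $\omega_{-1}(\beta)=0$.

For (5), the point $P$ extends to a morphism $U\to X$ from a model in $K$. We have $\cl\reg\zeta=0$ by \ref{num:reg}, hence $\cl\reg P^*\zeta=0$. When $i=n$ this means that $\dlog P^*\zeta=0$, because logarithmic forms inject into cohomology. The formula for $\omega_0$ follows from the functoriality of $\rho$ and of the splitting.
\end{proof}

\section{Classes detected by regular differential forms}\label{sec:CM}

\subsection{Abelian varieties with complex multiplication}

\begin{num}
Let $k$ be an imaginary quadratic field and $\varphi$ an algebraic Hecke character of $k$ of infinity type $(m,0)$, with $m\geq1$. Deninger realizes $\varphi$ by a Chow motive $M$ of Hodge type $\{(m,0),(0,m)\}$, cut out of a product of Weil restrictions of elliptic curves with complex multiplication by $k$. For every $l\geq0$, the function $L(\overline\varphi,s)$ has a simple zero at $s=-l$. He constructs a class in $H^{m+1,m+1+l}(M)$ whose regulator is $L'(\overline\varphi,-l)$ times a generator of the Betti realization. See \cite[Theorem 1.4.1]{Den}; the case of class number one is reviewed in \cite[\S3]{Bar}. We need only the following consequence.
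\end{num}

\begin{thm}[Deninger]\label{thm:Den}
Let $k$ be an imaginary quadratic field, $m\geq1$ and $j\geq m+1$. There exist a number field $k'$, an abelian variety $B$ over $k'$ and a class $\xi\in H^{m+1,j}(B)$ with the following properties.
\begin{enumerate}
\item Over $\overline\QQ$, the variety $B$ is isogenous to a power of an elliptic curve with complex multiplication by $k$.
\item The class $\rho(\xi)\in H^m(B,\RR(j-1))$ is non-zero and lies in $H^{m,0}\oplus H^{0,m}$.
\end{enumerate}
\end{thm}

\begin{num}\label{num:Ak}
Fix $m$ and $j$. It is convenient to descend to $\QQ$. Let $A_k$ be the Weil restriction of $B$ from $k'$ to $\QQ$, with projection $p:A_k\otimes k'\to B$, and put
$$
\zeta_k=N_{k'/\QQ}(p^*\xi)\in H^{m+1,j}(A_k).
$$
Over $\CC$ we have $A_k=\prod_\sigma B_\sigma$ and $\zeta_k=\sum_\sigma p_\sigma^*\xi_\sigma$, where $\sigma$ runs over the embeddings $k'\to\CC$. The two Hodge components of $\rho(\xi)$ are conjugate up to sign, so neither vanishes. Since $m\geq1$, the subspaces $p_\sigma^*H^m(B_\sigma)$ are in direct sum. Hence the $(m,0)$-component
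$$
\eta_k\in H^0(A_k,\Omega^m_{A_k})\otimes\CC
$$
of $\rho(\zeta_k)$ is non-zero.
\end{num}

\begin{lm}\label{lm:indep}
Let $k_1,\dots,k_s$ be pairwise non-isomorphic imaginary quadratic fields. Let $K$ be a field, and let $P_a\in A_{k_a}(K)$ be points with $P_a^*\eta_{k_a}\neq0$. Then the forms $P_a^*\eta_{k_a}$ are linearly independent over $\CC$ in $\Omega^m_K\otimes\CC$.
\end{lm}

\begin{proof}
Let $\mathcal E$ be a complex elliptic curve with complex multiplication by $k$; it is unique up to isogeny. Let $V_k$ be the $m$-th tensor power of $H^1(\mathcal E,\QQ)$ over $k$. It is a two-dimensional rational Hodge structure of type $\{(m,0),(0,m)\}$. It is simple with endomorphism algebra $k$, so the $V_{k_a}$ are pairwise non-isomorphic.

The structure $V_k$ is a direct summand of $H^1(\mathcal E,\QQ)^{\otimes m}$, and its complexification contains the whole $(m,0)$-part. Moreover $H^m(A_k,\QQ)$ is a direct summand of a sum of copies of $H^1(\mathcal E,\QQ)^{\otimes m}$. Thus $\eta_k$ lies in the complexification of a sum of copies of $V_k$.

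Choose a model $U$ in $K$ to which all the $P_a$ extend. The class of $P_a^*\eta_{k_a}$ is non-zero by \ref{num:split}. It lies in the complexification of the sum of all Hodge substructures of $H^m(U,\QQ)$ isomorphic to $V_{k_a}$. These $s$ subspaces are in direct sum.
\end{proof}

\subsection{Points over large fields}

\begin{num}
Let $A$ be an abelian variety of dimension $N$ over $\QQ$, and put $T=H^0(A,\Omega^1_A)$. A point $P\in A(K)$, seen as a morphism of $\QQ$-schemes $\Spec K\to A$, gives an element
$$
\phi_P\in\Hom_\QQ(T,\Omega^1_K),\qquad\phi_P(\theta)=P^*\theta.
$$
The forms in $T$ are translation invariant, so $\phi_{P+P'}=\phi_P+\phi_{P'}$. The next lemma is a differential version of the abundance of transcendental points over large fields. The rescaling by an auxiliary parameter in its proof is a usual device in that subject; compare \cite{Feh}.
\end{num}

\begin{lm}\label{lm:span1}
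If $K$ is large, the elements $\phi_P$ for $P\in A(K)$ span $\Hom_\QQ(T,\Omega^1_K)$ over $K$.
\end{lm}

\begin{proof}
Choose an open neighbourhood $V$ of $0$ in $A$ and an \'etale map $g=(g_1,\dots,g_N):V\to\AA^N_\QQ$ with $g(0)=0$. There is a basis $\theta_1,\dots,\theta_N$ of $T$ such that
$$
\theta_b=\sum_ch_{bc}\,dg_c,\qquad h_{bc}\in\mathcal O(V),
$$
where $(h_{bc}(0))$ is the identity matrix. A $K$-linear form on $\Hom_\QQ(T,\Omega^1_K)$ is given by derivations $\partial_1,\dots,\partial_N$ of $K$. If it kills every $\phi_P$, then
\begin{equation}\label{eq:deriv}
\sum_{b,c}h_{bc}(P)\,\partial_b\big(g_c(P)\big)=0\qquad\text{for all }P\in V(K).
\end{equation}
Suppose that the linear form is non-zero. After renumbering, there is $z\in K$ with $\partial_1z\neq0$.

Let $e_1,\dots,e_N$ be the standard basis of $K^N$. Consider the $K$-scheme of tuples $(\varepsilon,P_0,\dots,P_N)\in\AA^1\times V^{N+1}$ satisfying
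$$
g(P_0)=\varepsilon z\,e_1,\qquad g(P_c)=\varepsilon\,e_c\quad(1\leq c\leq N).
$$
It is \'etale over $\AA^1_K$, hence a smooth curve, and it contains the origin. Let $\Gamma$ be the component of the origin. The three regular functions
$$
\varepsilon,\qquad\det\big(h_{bc}(P_c)\big)_{1\leq b,c\leq N},\qquad\sum_bh_{b1}(P_0)\,\partial_bz
$$
are non-zero on $\Gamma$: the first is \'etale, and the other two take the values $1$ and $\partial_1z$ at the origin. As $K$ is large, there is a $K$-point of $\Gamma$ at which none of them vanishes.

At such a point, \eqref{eq:deriv} for $P_c$ reads $\sum_bh_{bc}(P_c)\,\partial_b\varepsilon=0$, for $1\leq c\leq N$. Hence $\partial_b\varepsilon=0$ for all $b$. Then \eqref{eq:deriv} for $P_0$ reads $\varepsilon\sum_bh_{b1}(P_0)\,\partial_bz=0$, a contradiction.
\end{proof}

\begin{lm}\label{lm:span2}
Let $K$ be large, $m\geq1$, and let $\eta\in\Lambda^mT$ be non-zero. Then the forms $P^*\eta$ for $P\in A(K)$ span $\Omega^m_K$ over $K$.
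\end{lm}

\begin{proof}
Let $\mu$ be a $K$-linear form on $\Omega^m_K$ that kills every $P^*\eta$. For $\phi\in\Hom_\QQ(T,\Omega^1_K)$, put $\Phi(\phi)=\mu\big((\Lambda^m\phi)(\eta)\big)$. Given $P_1,\dots,P_s\in A(K)$, the map
$$
(c_1,\dots,c_s)\mapsto\Phi\big(c_1\phi_{P_1}+\dots+c_s\phi_{P_s}\big)
$$
is a polynomial on $K^s$. It vanishes on $\ZZ^s$ because $P\mapsto\phi_P$ is additive, so it is zero. By Lemma \ref{lm:span1}, $\Phi=0$.

Choose a basis of $T$ in which $\theta_1\wedge\dots\wedge\theta_m$ has a non-zero coefficient in $\eta$. Given $\nu_1,\dots,\nu_m\in\Omega^1_K$, let $\phi$ send $\theta_b$ to $\nu_b$ for $b\leq m$, and to $0$ for $b>m$. Then $\Phi(\phi)=0$ gives $\mu(\nu_1\wedge\dots\wedge\nu_m)=0$. Thus $\mu=0$.
\end{proof}

\begin{prop}\label{prop:large}
Let $K$ be a large field, $1\leq m\leq\dtr(K/\QQ)$ and $j\geq m+1$. Then $\omega_0\big(J^{m+1,j}(K)\big)$ has dimension $\card(K)$ over $\QQ$, and its $\CC$-span is infinite dimensional.
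\end{prop}

\begin{proof}
Let $k$ be an imaginary quadratic field. By Proposition \ref{prop:omega}(5), the image of $\omega_0$ contains $P^*\eta_k$ for every $P\in A_k(K)$. Choose a $\QQ$-linear form $\lambda:\CC\to\QQ$ with $(1\otimes\lambda)\eta_k\neq0$. By Lemma \ref{lm:span2}, the forms $(1\otimes\lambda)P^*\eta_k$ span the non-zero $K$-vector space $\Omega^m_K$.

In particular some $P^*\eta_k$ is non-zero. Letting $k$ vary and applying Lemma \ref{lm:indep}, we see that the $\CC$-span is infinite dimensional. This gives the required lower bound when $K$ is countable. If $K$ is uncountable, its transcendence degree is $\card(K)$, and the image has dimension at least $\dim_K\Omega^m_K=\card(K)$. The upper bound is \eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:seeds}
Let $m\geq0$, $j\geq m+1$ and $s\geq1$. There exist a finite extension $E$ of $\QQ(x_1,\dots,x_m)$ and classes $\xi_1,\dots,\xi_s\in J^{m+1,j}(E)$ such that the forms $\omega_0(\xi_a)$ are linearly independent over $\CC$.
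\end{cor}

\begin{proof}
For $m\geq1$, apply Proposition \ref{prop:large} to the algebraic closure of $\QQ(x_1,\dots,x_m)$. Finitely many classes are defined over a finite extension.

For $m=0$, take a number field $E$ with at least $s$ complex places. Here $J^{1,j}(E)=H^{1,j}(E)$, and $\omega_0=\rho$ takes values in the real form $H^0(\Spec E,\RR(j-1))$ of $E\otimes\CC$. Its image spans a real space of dimension at least $s$. For $j=1$ this follows from weak approximation, as $\rho(f)=\pm(\log|\sigma f|)_\sigma$. For $j\geq2$ it follows from Borel's theorem \cite{Bor} and the comparison of the Borel and Beilinson regulators \cite{Bur}.
\end{proof}

\section{Products and generators in the motivic cohomology of fields}\label{sec:fields}

\subsection{The graded pieces of the product filtration}

\begin{num}\label{num:construct}
Fix integers $i\geq n\geq2$ and $1\leq r\leq n-1$. Put $m=n-1-r$ and $j=i-r$, so that $m\geq0$ and $j\geq m+1$. Consider the purely transcendental fields
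$$
E_0=\QQ(x_1,\dots,x_m),\qquad K_0=E_0(u,t_2,\dots,t_r).
$$
The second has transcendence degree $n-1$. Let $E=E_0(w)$ be a finite extension, and put $L_0=E(u,t_2,\dots,t_r)$. For $\xi\in J^{m+1,j}(E)$ and $c\in\ZZ$, define
$$
\alpha_c(\xi)=N_{L_0/K_0}\big(\{u-c-w,t_2,\dots,t_r\}\cdot\xi\big)\in D^rH^{n,i}(K_0).
$$
By Proposition \ref{prop:omega}(1) and (3),
\begin{equation}\label{eq:formula}
\omega_r\big(\alpha_c(\xi)\big)=\pm\sum_\sigma\dlog(u-c-\sigma w)\wedge\dlog t\wedge\sigma\omega_0(\xi).
\end{equation}
Here $\sigma$ runs over the $E_0$-embeddings $E\to\overline{E_0}$, and $\dlog t$ stands for $\dlog t_2\wedge\dots\wedge\dlog t_r$.
\end{num}

\begin{prop}\label{prop:rat-inf}
The space $\omega_r\big(D^rH^{n,i}(K_0)\big)$ is infinite dimensional.
\end{prop}

\begin{proof}
By Corollary \ref{cor:seeds} we can choose $E$ and $\xi$ with $\omega_0(\xi)\neq0$. Choose a $\QQ$-linear form $\lambda:\CC\to\QQ$ such that
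$$
(1\otimes\lambda)\,\omega_0(\xi)=h\,dx,\qquad h\in E^\times,\quad dx=dx_1\wedge\dots\wedge dx_m.
$$
Since $\sigma w$ is algebraic over $E_0$, we have $d(\sigma w)\wedge dx=0$. So \eqref{eq:formula} becomes
\begin{equation}\label{eq:explicit}
(1\otimes\lambda)\,\omega_r\big(\alpha_c(\xi)\big)=\pm\Big(\sum_\sigma\frac{\sigma h}{u-c-\sigma w}\Big)\,du\wedge\dlog t\wedge dx.
\end{equation}
The elements $\sigma w$ are distinct. Hence the coefficient, as an element of $\overline{E_0}(u)$, has poles exactly at the points $c+\sigma w$. There is an infinite set of integers $c$ for which these finite sets of poles are pairwise disjoint. The corresponding forms are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:omega}(4) and \eqref{eq:upper}, it suffices to show that $\omega_r(D^rH^{n,i}(K))$ has dimension at least $\card(K)$. For $r=0$ and $K$ large, this is Proposition \ref{prop:large} with $m=n-1$ and $j=i$.

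Let $r\geq1$. As $n\leq\delta(K)$, the field $K_0$ embeds in $K$. If $K$ is countable, we conclude by Proposition \ref{prop:rat-inf}. If $K$ is uncountable, split a transcendence basis of $K$ into $\card(K)$ disjoint tuples $(z_1,\dots,z_{n-1})$. Each tuple defines an embedding $K_0\to K$. It sends the form \eqref{eq:explicit}, with $c=0$, to a non-zero multiple of $dz_1\wedge\dots\wedge dz_{n-1}$. These are multiples of distinct members of a $K$-basis of $\Omega^{n-1}_K$, so they are linearly independent.
\end{proof}

\begin{rem}
Since $\omega_0$ commutes with field extensions, the classes found in Theorem \ref{thm:main}(2) stay independent modulo $D^1$ in every bigger field. The conclusion therefore holds for any field that contains a large subfield of the same cardinality and of Kronecker dimension at least $n$. This covers the function fields of all varieties over $\CC$, $\RR$ or $\QQ_\ell$.
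\end{rem}

\subsection{Generators}

A finitely generated field has few regular differential forms. We now show that this very scarcity forces the existence of generators in the next degree.

\begin{prop}\label{prop:gen}
Let $K$ be a field, and let $(n,i)$ satisfy \eqref{eq:range}. Let $S\subset\Omega^{n-2}_K\otimes\CC$ be the $\CC$-span of $\omega_0\big(J^{n-1,i-1}(K)\big)$.
\begin{enumerate}
\item If $\dim_\CC S$ is finite, then $Q^{n,i}(K)$ is infinite dimensional.
\item If $n\geq3$, $K$ is uncountable and $\dim_\CC S<\card(K)$, then $Q^{n,i}(K)$ has dimension $\card(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use \ref{num:construct} with $r=1$ and $m=n-2$. By \eqref{eq:products} and Proposition \ref{prop:omega}(1) and (2), the image under $\omega_1$ of $(\fm_KJ(K))^{n,i}$ lies in the span of the forms
\begin{equation}\label{eq:dec}
\dlog f\wedge\theta,\qquad f\in K^\times,\quad\theta\in S.
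\end{equation}

(1) Fix $s\geq1$, and take $E=E_0(w)$ and $\xi_1,\dots,\xi_s\in J^{n-1,i-1}(E)$ as in Corollary \ref{cor:seeds}. Identify $x_1,\dots,x_m,u$ with distinct members of a transcendence basis of $K$. Let $\kappa\subset\overline K$ be the algebraic closure of the field generated by the members of this basis other than $u$, and embed $E$ in $\kappa$ over $E_0$. Then $\overline K$ is algebraic over $\kappa(u)$, so it embeds in the field of Puiseux series over $\kappa$ in the variable $\pi=u-w$. Let $v$ be the resulting valuation, with $v(\pi)=1$.

Differentiating series termwise, we expand every form in $\Omega^*_{\overline K}$ as
$$
\sum_e\pi^e\,(a_e+\dlog\pi\wedge b_e),\qquad a_e,b_e\in\Omega^*_\kappa.
$$
Define its value at $v$ to be $a_0$ and its residue $\Res$ to be $b_0$, and extend both maps $\CC$-linearly. Call the form \emph{regular} if $a_e=0$ for $e<0$ and $b_e=0$ for $e\leq0$. Regular forms make up a subalgebra, which contains the valuation ring of $v$ and the differentials of its elements.

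Every $\theta\in S$ is regular. Indeed, by \ref{num:split} it is the pullback of a global form on a projective $\QQ$-scheme along a $K$-point, and this point extends to the valuation ring. For $f\in\overline K^\times$, the form $\dlog f-v(f)\dlog\pi$ is also regular. Hence, for every regular $\theta$ with value $\theta|_v$,
$$
\Res(\dlog f\wedge\theta)=v(f)\,\theta|_v.
$$
By \eqref{eq:dec}, $\Res\circ\,\omega_1$ therefore induces a map
$$
Q^{n,i}(K)\to(\Omega^m_\kappa\otimes\CC)/S|_v.
$$
We have $v(u-\sigma w)=0$ whenever $\sigma w\neq w$. So \eqref{eq:formula} gives
$$
\Res\omega_1\big(\alpha_0(\xi_a)\big)=\pm\,\omega_0(\xi_a)\qquad(1\leq a\leq s).
$$
These $s$ forms are independent over $\CC$. Thus $\dim Q^{n,i}(K)\geq s-\dim_\CC S$, and $s$ was arbitrary.

(2) There is a subfield $K'\subset K$ with $\card(K')<\card(K)$ and $S\subset\Omega^m_{K'}\otimes\CC$. As $m\geq1$, the forms \eqref{eq:dec} vanish in $\Omega^{n-1}_{K/K'}\otimes\CC$. So $\omega_1$ induces a map $Q^{n,i}(K)\to\Omega^{n-1}_{K/K'}\otimes\CC$. A transcendence basis of $K$ over $K'$ has cardinality $\card(K)$. Split it into disjoint tuples of length $n-1$. As in the proof of Theorem \ref{thm:main}, the resulting images of the form \eqref{eq:explicit} are linearly independent in $\Omega^{n-1}_{K/K'}$.
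\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The space $Q^{n,i}(K)$ surjects onto $D^0/D^1$, so the case of large fields follows from Theorem \ref{thm:main}(2). If $K$ is finitely generated, it is the function field of a smooth projective $\QQ$-scheme $X$. By \ref{num:split} and the birational invariance of global forms, $S$ is contained in the finite dimensional space $H^0(X,\Omega_X^{n-2})\otimes\CC$. Proposition \ref{prop:gen}(1) applies, and (1) is proved.

For (2), suppose that $\dim Q^{n-1,i-1}(K)<\card(K)$. The map $\omega_0$ factors through this space, so $\dim_\CC S<\card(K)$. We conclude by the first part of Proposition \ref{prop:gen} if $K$ is countable, and by the second if it is not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The three fields are large, have infinite transcendence degree and have cardinality $2^{\aleph_0}$. Recall the multiplicative identifications
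$$
K_q(K)_\QQ=\bigoplus_iH^{2i-q,i}(K),\qquad\CH^i(K,q)_\QQ=H^{2i-q,i}(K).
$$
For $n=2i-q$, the inequalities $2\leq n<i$ amount to
\begin{equation}\label{eq:weights}
q/2+1\leq i<q.
\end{equation}
For such $i$, the space $(\fm_K/\fm_K^2)^{n,i}$ has dimension $2^{\aleph_0}$ by Theorem \ref{thm:gen}(1). Each group in the statement has cardinality at most $2^{\aleph_0}$, so it suffices to map it rationally onto one of these spaces.

For (1), note that \eqref{eq:weights} has an integer solution as soon as $q\geq4$. For (2), take $i=p$ and restrict to the rational point. For (3), write $p=i+a$ with $i$ as in \eqref{eq:weights} and $0\leq a\leq d$. Let $f:X\to\Spec K$ be the structure map and $h$ an ample class. By the projection formula, the map
$$
\CH^p(X,q)_\QQ\to\CH^i(K,q)_\QQ,\qquad x\mapsto f_*(h^{d-a}\cdot x)
$$
sends $h^a\cdot f^*\alpha$ to $\deg(h^d)\,\alpha$, so it is onto. It also sends $K^\times\cdot\CH^{p-1}(X,q-1)$ into $K^\times\cdot\CH^{i-1}(K,q-1)_\QQ\subset\fm_K^2$.
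\end{proof}

\subsection{Optimality and the vanishing conjecture}

We first show that the restrictions on $K$ in our theorems cannot simply be dropped.

\begin{prop}\label{prop:rational}
Let $k$ be algebraic over $\QQ$ and $K=k(t_1,\dots,t_d)$. Then $D^0H^{n,i}(K)=D^1H^{n,i}(K)$ for all $n\geq2$. Moreover $Q^{2,i}(\overline\QQ(t))=0$ for all $i$.
\end{prop}

\begin{proof}
Let $L$ be a field and $\alpha\in J^{n,i}(L(t))$. By the split exact sequence for the affine line (\cite[Proposition 2.2]{Ros}, \cite[\S4.2]{Deg}),
$$
\alpha=\alpha'+\sum_xN_{\kappa_x(t)/L(t)}\big(\{t-x\}\cdot\partial_x\alpha\big),\qquad\alpha'\in H^{n,i}(L).
$$
Here $x$ runs over the closed points of $\AA^1_L$, with residue fields $\kappa_x$. The map $\dlog$ commutes with residues, so $\partial_x\alpha\in J(\kappa_x)$. Hence the sum lies in $D^1$, and $\alpha'\in J(L)$. By induction on $d$ we reduce to $K=k$, where $H^{n,i}(k)=0$ for $n\geq2$ (see \cite[\S5.1]{Deg}). For $L=\overline\QQ$ we have $\alpha'=0$ and no norms occur, so $\alpha\in\fm J$.
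\end{proof}

Next we consider the steps of the filtration beyond those in Theorem \ref{thm:main}.

\begin{prop}\label{prop:BS}
Fix $n\geq1$. The following assertions are equivalent.
\begin{enumerate}
\item The Beilinson--Soul\'e conjecture holds for all fields $L$ of characteristic $0$: one has $H^{m,j}(L)=0$ whenever $m\leq0<j$.
\item One has $D^nH^{n,i}(K)=0$ for all $i$ and all fields $K$ of characteristic $0$.
\item One has $D^nH^{n,i}(\CC)=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Under (1), a non-zero product of $n+1$ homogeneous classes of positive weight has degree at least $n+1$. This gives (2), which contains (3).

Suppose that (1) fails, and let $\beta\in H^{m,j}(L)$ be non-zero, with $m\leq0<j$. We may assume that $L$ is finitely generated. Put $r=n-m\geq n$. The class $\{t_1,\dots,t_r\}\cdot\beta$ lies in $D^rH^{n,j+r}(L(t_1,\dots,t_r))$. It is non-zero, since an iterated residue sends it to $\pm\beta$. The field $L(t_1,\dots,t_r)$ embeds in $\CC$, and field extensions are injective on rational motivic cohomology \cite[\S4.2]{Deg}. So (3) fails.
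\end{proof}

\begin{num}\textit{The remaining graded piece}.
In the range \eqref{eq:range}, the only graded piece with $r<n$ that we have not determined for every field is $D^0/D^1$. For a finitely generated field it depends on the geometry of a model. It vanishes for rational function fields by Proposition \ref{prop:rational}. It is non-zero for the function fields of the varieties $A_k$ of \ref{num:Ak}, with $m=n-1$ and $j=i$, by Proposition \ref{prop:omega}(4) and (5). More generally, let $X$ be a smooth projective variety over $\QQ$ with a non-zero global $(n-1)$-form, and let $i>n$. Beilinson's conjecture on the image of the regulator of $X$ would give a class with $\omega_0\neq0$, and hence a non-zero element of $D^0/D^1$ for $\QQ(X)$. We do not know how to construct such a class for a general $X$.
\end{num}

\begin{thebibliography}{KRS}

\bibitem[Bar]{Bar} F.~Bars, \emph{On the Tamagawa number conjecture for Hecke characters}, arXiv:math/0701634.

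\bibitem[BT]{BT} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[Blo]{Blo} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem[Bor]{Bor} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Bur]{Bur} J.~I.~Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and S.~Schreieder, \emph{Divisibility phenomena in motivic Bloch--Ogus theory}, arXiv:2605.22494.

\bibitem[D\'eg]{Deg} F.~D\'eglise, \emph{Generic motives and motivic cohomology of fields}, arXiv:2408.06233.

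\bibitem[dJ]{dJ} R.~de Jeu, \emph{Towards regulator formulae for curves over number fields}, arXiv:math/9811192.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Den]{Den} C.~Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields II}, Ann. of Math. (2) \textbf{132} (1990), 131--158.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Deligne--Beilinson cohomology}, Beilinson's conjectures on special values of $L$-functions, Perspect. Math. 4, Academic Press, 1988, 43--91.

\bibitem[Feh]{Feh} A.~Fehm, \emph{Embeddings of function fields into ample fields}, Manuscripta Math. \textbf{134} (2011), 533--544.

\bibitem[Ker]{Ker} M.~Kerr, \emph{Higher Abel--Jacobi maps for $0$-cycles}, arXiv:math/0504086.

\bibitem[KRS]{KRS} A.~Kupers, D.~Rudenko and I.~Sierra, \emph{The Goncharov Lie coalgebra of a field}, arXiv:2606.23863.

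\bibitem[Lew]{Lew} J.~D.~Lewis, \emph{Real regulators on Milnor complexes}, arXiv:math/0012240.

\bibitem[MS]{MS} S.~M\"uller-Stach, \emph{Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. \textbf{6} (1997), 513--543.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3) 52, Springer, 2008.

\bibitem[Pop]{Pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[Ros]{Ros} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\end{thebibliography}

\end{document}
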